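\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\title[Birationally isotrivial families]{Birationally isotrivial families need not be locally trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\mc}{\mathcal}
\newcommand{\Br}{\mathop{\rm Br}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}

\begin{document}

\begin{abstract}
We construct smooth projective families over a complex curve whose fibres are all birational to each other, but which are not birationally trivial over any analytic or formal neighbourhood of a certain point. We also construct a family of log terminal Fano varieties for which no ramified base change gives a trivialization at the special fibre. So the Fischer--Grauert theorem has no birational analogue. This answers a question of Bogomolov, B\"ohning and Graf von Bothmer.
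\end{abstract}

\maketitle

\section{Introduction.}
\label{intro_sec}

Suppose that all fibres of a family of varieties are birational to each other. We ask whether the family is birational to a product near each of its fibres.

The ground field is $\CC$ unless another field is named. By a {\it family} we mean a flat projective morphism $X\to T$ with integral fibres onto a smooth curve. For a field $F\supset\CC(T)$ we write $X_F$ for the generic fibre with scalars extended to $F$. Two $F$-varieties are {\it stably birational} if they become birational over $F$ after multiplication by projective spaces.

\begin{definition}
\label{triv_def}
Let $X\to T$ be a family whose closed fibres are all birational to a variety $V$, and let $b\in T$. A birational trivialization at $b$ consists of a non-constant morphism of smooth pointed curves $(T',b')\to(T,b)$ and a birational map
$$
\Phi:X\times_TT'\dashrightarrow V\times T'
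$$
over $T'$ which is an isomorphism at the generic point of the fibre over $b'$. Its index is the ramification index of $T'\to T$ at $b'$.
\end{definition}

By the theorem of Fischer and Grauert \cite{FG}, a family of isomorphic compact complex manifolds is a product near every point of the base. Bogomolov, B\"ohning and Graf von Bothmer proved that a family of birational varieties becomes birationally trivial over a finite cover of a dense open subset of the base (\cite{BBB}, Theorem 1.1). So there is a birational trivialization of index 1 at a general point. They asked whether a birational trivialization exists at {\it every} point, as the analogy with \cite{FG} would require (\cite{BBB}, Question 4.1).

Two known results point to a positive answer. If $V$ is not ruled, a trivialization of some index exists at every point, because a divisor that is exceptional over a smooth variety is ruled; this is the argument of Matsusaka and Mumford \cite{MM}. For arbitrary $V$, Kontsevich and Tschinkel \cite{KT}, following Nicaise and Shinder \cite{NS}, proved that two smooth families with birational generic fibres have birational special fibres.

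We show that the answer is negative. The question has two readings. The exact analogue of \cite{FG} concerns smooth families and asks for index 1. The setting of \cite{BBB}, Theorem 1.1, allows singular fibres and any index. We give a counterexample for each reading. The first one is our main result: around a smooth fibre there is no topological monodromy, and yet the required index can be arbitrarily large. We do not decide whether a smooth family always has a trivialization of {\it some} index.

\section{Main results.}
\label{main_sec}

For smooth families we prove that the fields over which the generic fibre becomes birationally trivial can be prescribed freely.

\begin{theorem}
\label{smooth_th}
Let $P$ be a non-empty projective scheme over $\CC(t)$. There exist a Zariski open neighbourhood $T$ of $0$ in $\Af^1=\Spec\CC[t]$, a smooth family $X\to T$, and a variety $V=B\times\PP^n$, where $B$ is an abelian variety, with the following properties.

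\noindent(i) Every closed fibre of $X\to T$ is birational to $V$.

\noindent(ii) Let $F\supset\CC(t)$ be a field. If $P(F)\ne\emptyset$, then $X_F$ is birational to $V_F$ over $F$. If $P(F)=\emptyset$, then $X_F$ and $V_F$ are not even stably birational.
\end{theorem}

\begin{corollary}
\label{main_cor}
For every $e\ge2$ there is a smooth family $X\to T\subset\Af^1$ with pairwise birational closed fibres such that the index of any birational trivialization at $0$ is divisible by $e$. This family is not birational to a product over $\CC((t))$, and it is not bimeromorphic to a product over any disc around $0$.
\end{corollary}

To obtain the corollary, take $P=\Spec\CC(t^{1/e})$. Then $P(F)\ne\emptyset$ exactly when $t$ is an $e$-th power in $F$. For $F=\CC(T')$ this forces $e$ to divide the order of $t$ at $b'$, and for $F=\CC((t))$ it is impossible. By the relative Chow theorem, a bimeromorphic map to a product over a disc is algebraic over the field of germs of meromorphic functions at $0$, which is a subfield of $\CC((t))$.

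Now we describe the second example. Artin and Mumford \cite{AM} found a quartic form $f$ such that the double solid
$$
W=\{w^2=f(x_0,x_1,x_2,x_3)\}\subset\PP(1,1,1,1,2)
$$
has only ordinary double points and its resolution $\tilde W$ has $\Br(\tilde W)\ne0$. We choose general coordinates, so that $S=W\cap\{x_3=0\}$ is a smooth del Pezzo surface of degree 2 missing the double points. Consider two families over $\Af^1$:
\begin{equation}
\label{fano_eq}
\begin{array}{ll}
U_1=\{w^2=f(x_0,x_1,x_2,tx_3)\}&\subset\PP(1,1,1,1,2)\times\Af^1,\\[2pt]
U_2=\{w^2=f(x_0,x_1,x_2,x_3)+tz\}&\subset\PP(1,1,1,1,2,4)\times\Af^1,
\end{array}
\end{equation}
and put $U=U_1\times_{\Af^1}U_2$. For $t\ne0$ the first factor is $W$ and the second is rational. At $t=0$ the two factors exchange their stable birational types.

\begin{theorem}
\label{fano_th}
All closed fibres of $U\to\Af^1$ are log terminal Fano varieties birational to $W\times\PP^4$, and those over $t\ne0$ are isomorphic to each other. This family has no birational trivialization at $0$, of any index.
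\end{theorem}

The proof of Theorem \ref{smooth_th} has three steps. In Section \ref{quad_sec} we convert the existence of a rational point on an arbitrary projective scheme into the rationality of an intersection of quadrics. Applied directly to $P$, this construction gives no control of the singularities at $t=0$. So in Section \ref{curve_sec} we produce a countable dense set of constants defined by the existence of rational points. In Section \ref{end_sec} we use it to place infinitely many translates of $P$ in one family over a plane. The points corresponding to $t=0$ are dense in the plane, so one of them lies in the open set over which the family has a smooth model. Theorem \ref{fano_th} is proved in Section \ref{fano_sec}, and Section \ref{rem_sec} describes what remains open.

\section{Intersections of quadrics.}
\label{quad_sec}

In this section we combine two classical arguments: the projection of an intersection of quadrics from a linear subspace, and Springer's leading term argument \cite{Sp}.

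Let $K$ be a field of characteristic 0 with a valuation $v$ taking values in an ordered abelian group $\Lambda$. Let $k\subset K$ be a subfield on which $v$ is trivial and which maps isomorphically onto the residue field. Let $q_1,\ldots,q_r$ be quadratic forms over $k$ in $N+1$ variables, where $r\ge1$ and $N\ge2$, and put
$$
Y=\{q_1=\ldots=q_r=0\}\subset\PP^N_k.
$$
No assumption is made on the dimension or the singularities of $Y$. Choose elements $a_i,b_{il}\in K^*$, for $1\le i\le r$ and $0\le l\le N$, such that
\begin{itemize}
\item the values $v(a_i)$ and $v(b_{il})$ are all negative;
\item these $r(N+2)$ values have pairwise distinct classes in $\Lambda/2\Lambda$.
\end{itemize}
Take vectors of variables $x_i=(x_{i0},\ldots,x_{iN})$ and $w_i=(w_{i0},\ldots,w_{iN})$ for $1\le i\le r$. Define $Z\subset\Af^{2r(N+1)}_K$ by the equations
\begin{equation}
\label{Z_eq}
Q_i=\sum_{j=1}^ra_jq_i(x_j)+\sum_{l=0}^N\left(x_{il}w_{il}+b_{il}w_{il}^2\right)=0,\qquad 1\le i\le r,
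\end{equation}
and put $n=r(2N+1)$.

\begin{proposition}
\label{quad_prop}
(i) The scheme $Z$ is geometrically integral of dimension $n$.

\noindent(ii) If $Y(k)\ne\emptyset$, then $Z$ is rational over $K$.

\noindent(iii) If $Y(k)=\emptyset$, then the origin is the only $K$-point of $Z$.
\end{proposition}

\noindent{\bf Proof.} (i) Among the vectors $w_1,\ldots,w_r$, only $w_i$ occurs in $Q_i$. So over the affine space with coordinates $x_{il}$ the scheme $Z$ is a fibre product of $r$ hypersurfaces. Each of them is flat over this space, since the coefficient of $w_{i0}^2$ is a unit. Its fibres are affine quadrics whose quadratic part has rank $N+1\ge3$, so they are geometrically integral. Hence $Z$ is flat over an affine space of dimension $r(N+1)$, with geometrically integral fibres of dimension $rN$. This gives (i).

(ii) Let $y\in k^{N+1}$ be a non-zero common zero of the forms $q_i$. Choose a coordinate hyperplane not containing $y$, and write $x_j=\lambda_jy+x'_j$ with $x'_j$ in this hyperplane. If $\beta_i$ is the polar form of $q_i$, then
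$$
q_i(x_j)=\lambda_j\beta_i(y,x'_j)+q_i(x'_j).
$$
Therefore (\ref{Z_eq}) is a system of $r$ inhomogeneous linear equations for $\lambda_1,\ldots,\lambda_r$, whose coefficients are polynomials in $(x',w)$. Its matrix is
$$
M_{ij}=a_j\beta_i(y,x'_j)+\delta_{ij}\sum_{l=0}^Ny_lw_{il}.
$$
At $x'=0$ the determinant equals $\prod_i\sum_ly_lw_{il}$, which is a non-zero polynomial. So the projection to the coordinates $(x',w)$ identifies the open subset $\{\det M\ne0\}$ of $Z$ with a non-empty open subset of $\Af^n_K$. By (i), this projection is birational.

(iii) Suppose that $(x,w)\in Z(K)$ is not the origin. Let $\mu$ be the least of the values $v(a_jx_{jl}^2)$ and $v(b_{il}w_{il}^2)$, where $v(0)=+\infty$. The mixed terms have value greater than $\mu$, because
$$
2v(x_{il}w_{il})=v(a_ix_{il}^2)+v(b_{il}w_{il}^2)-v(a_i)-v(b_{il})>2\mu.
$$
Since $v$ is trivial on $k$, we also have
$$
v\bigl(a_jq_i(x_j)\bigr)\ge\min_lv(a_jx_{jl}^2).
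$$
The class of $\mu$ in $\Lambda/2\Lambda$ singles out one of the coefficients $a_j$, $b_{il}$, and only the squares with this coefficient can attain the minimum.

If this coefficient is $b_{il}$, then $b_{il}w_{il}^2$ has value $\mu$ and all the other terms of $Q_i$ have greater value. This contradicts $Q_i=0$. So the coefficient is some $a_j$. Choose $l$ with $v(a_jx_{jl}^2)=\mu$. The vector $x_j/x_{jl}$ has its entries in the valuation ring, and its reduction $y\in k^{N+1}$ is non-zero. Dividing $Q_i$ by $a_jx_{jl}^2$ and reducing, we get $q_i(y)=0$ for every $i$. Hence $Y(k)\ne\emptyset$. \qed

\medskip

The next lemma passes from a generic fibre to the total space.

\begin{lemma}
\label{alb_lem}
Let $B$ be an abelian variety over a field $F$ of characteristic 0. Let $H$ be an $F$-variety with a dominant morphism $p:H\to B$ whose generic fibre $Z$ is geometrically integral. If $H$ is stably birational to $B$, then the $F(B)$-points of $Z$ are Zariski dense.
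\end{lemma}

\noindent{\bf Proof.} For some $c$ the field $L=F(H\times\PP^c)$ is purely transcendental over a subfield $K'$ that is $F$-isomorphic to $F(B)$. Put $K=p^*F(B)\subset L$. A rational map from a projective space over $K'$ to an abelian variety is constant, so $K\subset K'$. These two fields have the same transcendence degree over $F$. Moreover, $K$ is algebraically closed in $L$, since $Z$ is geometrically integral. Hence $K=K'$. Thus $Z\times\PP^c$ is rational over $K$, and its $K$-points are dense. \qed

\section{A family of curves of genus one.}
\label{curve_sec}

It is well known that a fibration may acquire sections on a countable dense set of parameters. For quadric surface bundles this is the source of the rational fibres in \cite{HPT}. We need an elementary example in which the rational points can be controlled over every extension of $\CC$.

Fix a complex elliptic curve $E$ without complex multiplication and a point $\tau\in E$ of order 2. Put $E_0=E/\langle\tau\rangle$ and $k=\CC(E_0)$. For a field $F\supset\CC$ put $k_F=F(E_0)$.

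\begin{proposition}
\label{curve_prop}
There exist a projective $k$-scheme $G$, a morphism $\sigma:G\to\PP^1_k$ and a countable set $\Sigma\subset\CC=\Af^1(\CC)$ such that

\noindent(i) $\sigma(G(k_F))\subset\Sigma$ for every field $F\supset\CC$;

\noindent(ii) the set $\Sigma_0=\sigma(G(k))$ is infinite.
\end{proposition}

\noindent{\bf Proof.} Let $D$ be a smooth projective complex curve of genus at least 2, and let $\ell$ be a non-constant rational function on $D$. Over $D^0=\{\ell\ne0,1,\infty\}$ we have the Legendre elliptic curve
$$
{\mc E}:\quad y^2=x(x-1)(x-\ell)
$$
with the section $\tau'=(0,0)$ of order 2. Translation by $(\tau,\tau')$ is a free involution of $E\times{\mc E}$, and the quotient is projective over $E_0\times D^0$. Let $G^0$ be the fibre of this quotient over the generic point of $E_0$. Embed $G^0$ as a closed subscheme of a projective space over $D^0_k$, and let $G$ be its closure in the same projective space over $D_k$. We get a morphism $\rho:G\to D_k$ with $\rho^{-1}(D^0_k)=G^0$.

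Let $\Delta\subset D(\CC)$ consist of the points outside $D^0$ and the points $d\in D^0$ for which ${\mc E}_d$ is isogenous to $E$. The $j$-invariant of $\mc E$ is not constant, so $\Delta$ is countable. Choose a non-constant rational function $h$ on $D$ whose only pole lies outside $\Delta$. Put $\sigma=h\circ\rho$ and $\Sigma=h(\Delta)$.

Let $g\in G(k_F)$. A map from a curve of genus 1 to $D_F$ is constant, so $d=\rho(g)$ belongs to $D(F)$. If $d\notin D^0(F)$, then $d\in\Delta$. Suppose $d\in D^0(F)$. Pulling back along $E\to E_0$, we identify the $k_F$-points of $G$ over $d$ with the morphisms $\varphi:E_F\to{\mc E}_d$ such that
\begin{equation}
\label{equiv_eq}
\varphi(x+\tau)=\varphi(x)+\tau'.
\end{equation}
Such a morphism is not constant. Hence, over the algebraic closure of $F$, the curve ${\mc E}_d$ is the quotient of $E$ by a finite subgroup. All torsion points of $E$ are defined over $\CC$, so $j({\mc E}_d)$ is the $j$-invariant of a complex curve isogenous to $E$. It follows that $d$ is a complex point and $d\in\Delta$. This proves (i).

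Now let $C\subset E$ be a cyclic subgroup of odd order. The image of $\tau$ in $E/C$ has order 2. So there are a point $d\in D^0(\CC)$ and an isomorphism of elliptic curves $E/C\simeq{\mc E}_d$ taking this image to $\tau'$. The isogeny $E\to{\mc E}_d$ satisfies (\ref{equiv_eq}), hence $d\in\rho(G(k))$. As $E$ has no complex multiplication, this cyclic isogeny generates $\mathop{\rm Hom}(E,E/C)\simeq\ZZ$. So subgroups of different orders give non-isomorphic quotients. Thus $\rho(G(k))$ is infinite, and so is its image under $h$. \qed

\section{Construction of the smooth family.}
\label{end_sec}

In this section we prove Theorem \ref{smooth_th}. We keep the notation of Section \ref{curve_sec}.

Choose a complex projective scheme $\mc P$ with a morphism $\pi:{\mc P}\to\PP^1$ whose generic fibre is $P$. Since $P$ is not empty, $\pi$ is surjective. Since $\Sigma$ is countable, there is $\theta\in\CC^*$ such that the map
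\begin{equation}
\label{inj_eq}
\Sigma\times\Sigma\to\CC,\qquad(\alpha,\beta)\mapsto\alpha+\theta\beta,
\end{equation}
is injective.

Let $(s,u)$ be coordinates on $\Af^2$. We regard $\zeta\mapsto s-\theta\zeta$ and $\zeta\mapsto u-\zeta$ as automorphisms of $\PP^1$ over $\Af^2$. The conditions
\begin{equation}
\label{Y_eq}
\sigma(g_1)=s-\theta\sigma(g_2),\qquad\pi(p)=u-\sigma(g_2)
\end{equation}
on $(s,u,p,g_1,g_2)$ define a closed subscheme ${\mc Y}\subset\Af^2_k\times{\mc P}_k\times G\times G$. It is projective over $\Af^2_k$. After a Veronese embedding we may assume that
$$
{\mc Y}=\{q_1=\ldots=q_r=0\}\subset\Af^2_k\times\PP^N_k,
$$
where the $q_i$ are quadratic forms with coefficients in $k[s,u]$, $r\ge1$ and $N\ge2$. For a field $F\supset\CC$ and a point $z\in\Af^2(F)$, the fibre ${\mc Y}_z$ is a projective scheme over $k_F$.

Let $A$ be a complex abelian variety of dimension $m=r(N+2)$, and let $\xi_1,\ldots,\xi_m\in\CC(A)$ be local parameters at its origin. Put
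$$
B=E_0\times A,\qquad V=B\times\PP^n,\qquad n=r(2N+1).
$$
For every $F\supset\CC$, expansion in the parameters $\xi_i$ gives the lexicographic valuation on $F(B)=k_F(A)$. It is trivial on $k_F$, its residue field is $k_F$, and its value group is $\ZZ^m$. Take $\xi_1^{-1},\ldots,\xi_m^{-1}$, in any order, as the elements $a_i$ and $b_{il}$. They satisfy both conditions of Section \ref{quad_sec}.

Let $B^0\subset B$ be a dense open subset on which the $\xi_i$ are invertible and all the elements of $k$ occurring in the forms $q_i$ are regular. Equations (\ref{Z_eq}) define a complex scheme
$$
{\mc Z}\subset\Af^2\times B^0\times\Af^{2r(N+1)}.
$$
For every $z\in\Af^2(F)$ the fibre ${\mc Z}_z$ is a geometrically integral $F$-variety. Indeed, as in Proposition \ref{quad_prop}(i), it is flat over $B^0_F\times\Af^{r(N+1)}_F$ with geometrically integral fibres.

\begin{lemma}
\label{crit_lem}
Let $z\in\Af^2(F)$. If ${\mc Y}_z(k_F)\ne\emptyset$, then ${\mc Z}_z$ is birational to $V_F$ over $F$. Otherwise these varieties are not stably birational.
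\end{lemma}

\noindent{\bf Proof.} The generic fibre of ${\mc Z}_z\to B_F$ is the variety $Z$ of Section \ref{quad_sec}, constructed from $Y={\mc Y}_z$ and the fields $k_F\subset F(B)$. If $Y$ has a $k_F$-point, then $Z$ is rational over $F(B)$ by Proposition \ref{quad_prop}(ii). If not, then $Z$ has only one $F(B)$-point by Proposition \ref{quad_prop}(iii), and Lemma \ref{alb_lem} applies. \qed

\begin{lemma}
\label{model_lem}
There exist a dense open subset $\Omega\subset\Af^2$ and a smooth projective morphism ${\mc X}\to\Omega$ with geometrically integral fibres such that ${\mc X}_z$ is birational to ${\mc Z}_z$ over $F$ for every $F\supset\CC$ and every $z\in\Omega(F)$.
\end{lemma}

\noindent{\bf Proof.} By resolution of singularities, the generic fibre of ${\mc Z}\to\Af^2$ has a smooth projective model over $\CC(s,u)$. This model is geometrically integral. It extends to a smooth projective morphism ${\mc X}\to\Omega$ with geometrically integral fibres over some dense open subset $\Omega$. After shrinking $\Omega$, the birational map of generic fibres extends to an isomorphism over $\Omega$ between open subsets of $\mc X$ and $\mc Z$ which meet every fibre over $\Omega$. These subsets are dense in every fibre, because the fibres are geometrically integral. \qed

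\medskip

\noindent{\bf Proof of Theorem \ref{smooth_th}.} The set $\Sigma_0$ is infinite, so $\Sigma_0\times\Sigma_0$ is Zariski dense in the plane. The same holds for its image under the linear automorphism $(\alpha,\beta)\mapsto(\alpha+\theta\beta,\beta)$. Hence we can fix $\alpha,\beta\in\Sigma_0$ such that $(\alpha+\theta\beta,\beta)\in\Omega$. Consider the line
$$
z(t)=(\alpha+\theta\beta,\ \beta+t).
$$
Let $T\subset\Af^1$ be the preimage of $\Omega$, and let $X\to T$ be the pull-back of ${\mc X}\to\Omega$. This is a smooth family, and $0\in T$. Choose $g_\alpha,g_\beta\in G(k)$ with $\sigma(g_\alpha)=\alpha$ and $\sigma(g_\beta)=\beta$.

Let $c\in T(\CC)$. There is a point $p\in{\mc P}(\CC)$ with $\pi(p)=c$. The triple $(p,g_\alpha,g_\beta)$ satisfies (\ref{Y_eq}), so it is a $k$-point of ${\mc Y}_{z(c)}$. By Lemmas \ref{crit_lem} and \ref{model_lem}, the fibre $X_c$ is birational to $V$. This proves (i).

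Now let $F\supset\CC(t)$, and consider the point $z=z(t)\in\Omega(F)$. By the same two lemmas, it is enough to show that
$$
{\mc Y}_z(k_F)\ne\emptyset\quad\Longleftrightarrow\quad P(F)\ne\emptyset.
$$
If $p\in P(F)$, then $(p,g_\alpha,g_\beta)\in{\mc Y}_z(k_F)$. Conversely, let $(p,g_1,g_2)\in{\mc Y}_z(k_F)$. By Proposition \ref{curve_prop}(i), both $\sigma(g_1)$ and $\sigma(g_2)$ lie in $\Sigma$. The first equation in (\ref{Y_eq}) reads
$$
\sigma(g_1)+\theta\sigma(g_2)=\alpha+\theta\beta.
$$
Since the map (\ref{inj_eq}) is injective, $\sigma(g_2)=\beta$. The second equation then gives $\pi(p)=t$. Thus $p$ is a $k_F$-point of $P$, that is, a rational map from the curve $(E_0)_F$ to the projective scheme $P_F$. It extends to a morphism, and the image of the origin of $E_0$ is an $F$-point of $P$. This proves (ii). \qed

\section{A degeneration of Fano varieties.}
\label{fano_sec}

Here we prove Theorem \ref{fano_th}. Both families in (\ref{fano_eq}) are degenerations to cones. This is a standard way to change the birational type of a special fibre; see, for example, \cite{To}.

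\begin{lemma}
\label{fibres_lem}
The morphism $U\to\Af^1$ is a family, and its closed fibres are log terminal Fano varieties birational to $W\times\PP^4$. For $t\ne0$ they are isomorphic to $W\times\PP(1,1,1,1,2)$.
\end{lemma}

\noindent{\bf Proof.} Both $U_1$ and $U_2$ are flat families of hypersurfaces. For $t\ne0$ we rescale $x_3$ in the first equation and solve the second for $z$. This gives the last assertion. Both factors are terminal Fano varieties, and the second is rational.

At $t=0$ the first factor is the projective cone over $(S,-K_S)$, and the second is the projective cone over $(W,-2K_W)$. Such cones are log terminal (\cite{Ko}, Lemma 3.1). By adjunction their anticanonical sheaves are ${\mc O}(2)$ and ${\mc O}(6)$. So their product is a log terminal Fano variety. It is birational to $S\times\PP^1\times W\times\PP^1$, and $S$ is a rational surface. \qed

\medskip

We use the following standard facts in characteristic 0 (see \cite{CS}):
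\begin{itemize}
\item the Brauer group of a regular integral scheme injects into the Brauer group of its function field;
\item for a smooth projective variety over a field, the image depends only on the function field, and the group does not change on taking the product with a projective space;
\item the Brauer group of a smooth projective variety does not change under an extension of algebraically closed fields.
\end{itemize}

\begin{lemma}
\label{notriv_lem}
The family $U\to\Af^1$ has no birational trivialization at $0$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $(T',b')$ and $\Phi$ form a trivialization. We may take $V=\tilde W\times\PP^4$, where $\tilde W\to W$ is the blow-up of the double points. Put $U'=U\times_{\Af^1}T'$. Its fibre over $b'$ is an integral Cartier divisor. So the local ring $R$ at the generic point of this fibre is a discrete valuation ring. Let $\kappa$ be its residue field.

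There are two morphisms $p,q:\Spec R\to\tilde W$. The first is given, in the coordinates of $U_1$, by
$$
p=(x_0:x_1:x_2:tx_3:w).
$$
It takes the closed point to the generic point of $S\subset\tilde W$. The second is $\Phi$ followed by the projection to $\tilde W$. It takes the closed point to the generic point of $\tilde W$, and makes $\kappa$ a purely transcendental extension of $\CC(\tilde W)$.

Take a non-zero class $\gamma\in\Br(\tilde W)$. The generic fibre of $U'\to T'$ is birational to $\tilde W\times\PP^4$ over $\CC(T')$ in two ways, the projections to $\tilde W$ being $p$ and $q$. By the facts listed above, $p^*\Br(\tilde W)$ and $q^*\Br(\tilde W)$ are the same subgroup of the Brauer group of the function field of the geometric generic fibre. We may replace $T'$ by a finite cover, since $\Phi$ remains a trivialization after this. So we may assume that
$$
q^*\gamma=p^*\gamma'\quad\text{in }\Br(\CC(U'))
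$$
for some $\gamma'\in\Br(\tilde W)$. By injectivity this equality holds in $\Br(R)$, and therefore in $\Br(\kappa)$. There the left-hand side is non-zero, because $\kappa$ is purely transcendental over $\CC(\tilde W)$. The right-hand side comes from $\Br(S)=0$. This is a contradiction. \qed

\medskip

Theorem \ref{fano_th} follows from Lemmas \ref{fibres_lem} and \ref{notriv_lem}.

\section{Concluding remarks.}
\label{rem_sec}

The families of Theorem \ref{smooth_th} do become trivial at $0$ after a ramified base change. Take $(T',b')$ with $P(\CC(T'))\ne\emptyset$. The resulting point of $\mc Y$ is represented by a vector $y$ over the local ring of $E_0\times T'$ at the generic point of $E_0\times\{b'\}$, and we may assume that one of its entries is a unit. The determinant in the proof of Proposition \ref{quad_prop}(ii) then stays non-zero on the fibre over $b'$. So the projection used there is a birational trivialization. In the example of Corollary \ref{main_cor}, the indices that occur are therefore exactly the multiples of $e$.

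The obstruction in Section \ref{fano_sec} survives every base change, but it depends on the singularities of the special fibre, which allow one Brauer class to vanish and another to appear. Thus neither method gives a family that is smooth and has no birational trivialization of any index. By the argument of \cite{MM} recalled in the introduction, the fibres of such a family would have to be ruled. We also do not know whether Corollary \ref{main_cor} holds with rational fibres, since the abelian variety $B$ is needed in Lemma \ref{alb_lem}. The second question of \cite{BBB}, on families over countable fields, is not treated here.

\end{document}
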